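# QUOTIENT SURFACES AND ICOSAHEDRAL K3 GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** D.-Q. Zhang asserted that if a cyclic extension $A_5.C_n$ acts faithfully on a K3 surface, then $n=1$, $2$ or $4$. This is false as stated. We show that it fails for exactly four explicit actions, with $n=3$ or $6$, and give a short proof of the corrected statement. We also determine the $A_5$-invariant sublattice of the K3 lattice. The proofs use no Niemeier lattices, no Torelli theorem and no computer.

## Introduction

All surfaces are complex and projective. Let $X$ be a **K3** surface with nonzero holomorphic 2-form $\omega_X$, and let $G\subset\operatorname{Aut}(X)$ be a finite group. Its elements fixing $\omega_X$ are called **symplectic**. They form a normal subgroup $G_N$ with $G/G_N\cong\mu_I$, and $I$ is the **transcendental value** of $G$.

The main theorem of [Z1] (Theorem A there, with its variant Theorem B) states that $G_N=A_5$ forces $G=A_5:\mu_I$ and $I\in\{1,2,4\}$. **The restriction on $I$ has counterexamples, so it cannot be proved in that form.** Put $p_k=x_1^k+\dots+x_5^k$ and $f=st(s^{10}+11s^5t^5-t^{10})$, and consider

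$$X_1:\ p_1=p_2=0,\ \ w^3=p_3\ \text{ in }\mathbf P^5,\qquad G_1=S_5\times\mu_3,$$

$$X_2:\ y^2=x^3+f(s,t),\qquad G_2=A_5\times\mu_6 .$$

The actions are described in (1.4) and (1.5). Each $G_i$ contains $G_i^0=A_5\times\mu_3$ with index 2. We call the four pairs $(X_i,G_i^0)$ and $(X_i,G_i)$ **exceptional**. They are the only failures of Zhang's statement.

**Theorem A.** *Let $G=A_5.\mu_I$, with $G_N=A_5$, act faithfully on a K3 surface $X$. Then $G=A_5:\mu_I$, and either $I\in\{1,2,4\}$ or $(X,G)$ is isomorphic to an exceptional pair. The four exceptional pairs are mutually non-isomorphic and have $G_N=A_5$, with $I=3$ for $G_i^0$ and $I=6$ for $G_i$.*

The hypothesis on $G_N$ can be removed.

**Theorem B.** *Let $G=A_5.C_n$ act faithfully on a K3 surface $X$. Then $G=A_5:C_n$, and either $G=G_N=S_5$, or $G_N=A_5$ and $n=I$. In particular, $n$ and $I$ lie in $\{1,2,4\}$ unless $(X,G)$ is exceptional.*

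Theorem C of [Z1] leaves five candidates for the discriminant group of the invariant lattice. We prove it in a sharper form.

**Theorem C.** *Let $A_5$ act faithfully on a K3 surface $X$, and put $L=H^2(X,\mathbf Z)$.*

*(1) The lattice $L^{A_5}$ has rank 4, and $S_X^{A_5}$ has rank 1 or 2.*

*(2) There is an isometry*
$$L^{A_5}\cong U\oplus\begin{pmatrix}20&-10\\-10&20\end{pmatrix}.$$
*Hence the discriminant group is $\mathbf Z/30\oplus\mathbf Z/10$, and its form has matrix $\begin{pmatrix}1/15&1/30\\1/30&1/15\end{pmatrix}$ on a pair of generators.*

**Remark D.**

(1) Every value $I=1,2,3,4,6$ occurs. The value 4 is excluded in [Z2], but Example (1.6) realizes it. The faulty steps of [Z1] are located in (3.4).

(2) Brandhorst and Hofmann [BH] classify finite group actions on K3 surfaces by computer, using the Torelli theorem. Theorems A and B should be recoverable from their database. We have not made that comparison, and claim no priority for the existence of the exceptional pairs. Hashimoto [Ha] determines the invariant lattices of all finite symplectic groups using Niemeier lattices and computer algebra, so Theorem C is a known result. Our contribution is the short proofs and the explicit correction of [Z1].

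(3) Lemma 2.1 is a homological version of an exact sequence of Whitcher [Wh, Theorem 2.1], which builds on Nikulin, Xiao and Garbagnati. She uses the period map to show that all actions of $A_5$ give the same action on $L$. For our purpose a parity argument suffices. Reading off an invariant lattice from one elliptic surface is the method of Garbagnati and Sarti [GS].

(4) The two kinds of triple cover in §3 appear in Kondo [Ko] and Artebani–Sarti [ArS], and the surface $X_2$ was studied by Shioda [Sh]. From [Z1] we take two ideas: letting $A_5$ permute isolated fixed points, and passing to the quotient by $\mu_3$, which is done there in one subcase. The embedding in (1.3) appears in [Z2] for $G_N=A_5$.

The proofs rest on the fact that every $A_5$-orbit on $X$ has at least 12 points. If $3\mid I$, this makes $X/\mu_3$ a Hirzebruch surface and determines the branch curve. Theorem C comes from the topology of $X/A_5$. We need neither the list of symplectic groups nor the decomposition of $L$ into characters, and we use no result of [Z1] or [Z2].

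**Notation.**

**1.** $C_n$ is a cyclic group of order $n$, $\mu_n\subset\mathbf C^*$ is the group of $n$-th roots of unity, and $\zeta=e^{2\pi i/3}$. An extension with normal subgroup $N$ and quotient $Q$ is written $N.Q$, or $N:Q$ if it splits.

**2.** An isomorphism $(X,G)\cong(X',G')$ is an isomorphism of surfaces carrying $G$ onto $G'$.

**3.** $S_X$ and $T_X$ are the Néron–Severi and transcendental lattices, and $\chi$ is the topological Euler number.

**4.** For an even lattice $N$, we write $N^\vee$ for its dual, $q_N$ for its discriminant form, and $N(k)$ for $N$ with the form multiplied by $k$. We put $N_p=N\otimes\mathbf Z_p$. The hyperbolic plane is $U$, and $\mathsf A_k$ is the negative definite root lattice.

## §1. Preliminary Results

**(1.0).** Throughout, $A=A_5$ acts faithfully on a K3 surface $X$, and $M=L^A$. For a finite group $G\subset\operatorname{Aut}(X)$, define $\alpha:G\to\mu_I$ by $h^*\omega_X=\alpha(h)\omega_X$. Since $A$ is perfect, it is symplectic. Besides the Lefschetz formulas and basic surface theory, we use the following facts.

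**1.0A.** A nontrivial symplectic automorphism of finite order has at least one and at most eight fixed points. For orders $2,3,5$ the numbers are $8,6,4$. The minimal resolution of the quotient by a finite symplectic group is a K3 surface [Ni1, §5].

**1.0B.** A finite group fixing a point of $X$ acts faithfully and linearly in suitable local coordinates, with determinant $\alpha$ (Cartan's lemma).

**1.0C.** The signature and discriminant form of an even lattice $N$ determine every $N_p$. They determine $N$ itself if $N$ is indefinite of rank at least 3 and $N^\vee/N$ can be generated by $\operatorname{rank}N-2$ elements [Ni2, Corollaries 1.9.4 and 1.13.3].

**1.0D.** We have $\operatorname{Aut}(A)=S_5$ and $H_2(A,\mathbf Z)=\mathbf Z/2$. The irreducible representations of $A$ have dimensions $1,3,3,4,5$, and the 4-dimensional one is $\{p_1=0\}\subset\mathbf C^5$ [Atlas].

**1.0E.** Up to conjugacy, $PGL_2(\mathbf C)$ has one subgroup $A_5$, and it is a maximal finite subgroup. Its inverse image in $SL_2(\mathbf C)$, the binary icosahedral group, is perfect. It has one orbit of 12 points on $\mathbf P^1$, given by $f=0$ in suitable coordinates, and all other orbits are larger [Kl].

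**Lemma 1.1.** *Every point stabilizer in $A$ has order $1$, $2$, $3$ or $5$. Hence a nonempty $A$-stable subset of $X$ has at least 12 points.*

*Proof.* By (1.0B) a stabilizer embeds in $SL_2(\mathbf C)$, which has only one involution. Each non-cyclic subgroup of $A$ (namely $C_2^2$, $S_3$, $D_{10}$, $A_4$ or $A_5$) has at least three. ∎

**Lemma 1.2.** *The lattice $M$ has rank 4, and $S_X^A$ has rank 1 or 2. If $A$ is normal in a finite group $G\subset\operatorname{Aut}(X)$, then $I\in\{1,2,3,4,6\}$.*

*Proof.* Averaging the topological Lefschetz formula over $A$ gives
$$2+\operatorname{rank}M=(24+15\cdot8+20\cdot6+24\cdot4)/60=6.$$
Since $A$ fixes $\omega_X$, we have $T_X\subset M$, so $\operatorname{rank}T_X+\operatorname{rank}S_X^A=4$. Here $\operatorname{rank}T_X\ge2$, and $S_X^A$ contains an ample class.

The group $G$ acts on $M$ and fixes an ample class. One of its elements has a primitive $I$-th root of unity as an eigenvalue on $M$. So the Euler function satisfies $\varphi(I)\le3$. ∎

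**Lemma 1.3.** *Let $A$ be normal in a finite group $G\subset\operatorname{Aut}(X)$. Then conjugation on $A$, together with $\alpha$, embeds $G$ in $S_5\times\mu_I$. Consequently $G$ splits over $A$, and $G_N$ is $A_5$ or $S_5$. If $3\mid I$, then $G$ has a central element $g$ of order 3 with $\alpha(g)=\zeta$.*

*Proof.* A nontrivial element of the kernel would be symplectic and commute with $A$. Its fixed locus would be a nonempty $A$-stable set of at most 8 points, contrary to (1.1).

So $A_5\times1\subset G\subset S_5\times\mu_I$, and $\Gamma=G\cap(\langle(12)\rangle\times\mu_I)$ is a complement to $A$. It maps onto $\mu_I$. If $3\mid I$, it has an element of order 3 and therefore contains $g=(1,\zeta)$. ∎

**Example 1.4.** The quadric surface $Y_1=\{p_1=p_2=0\}\subset\mathbf P^4$ is smooth. So is Bring's curve $B_1=Y_1\cap\{p_3=0\}$. Indeed, at a singular point the matrix with rows $(1)$, $(x_i)$, $(x_i^2)$ would have rank at most 2. The $x_i$ would then take at most two values $a,b$, say $k$ and $5-k$ times with $1\le k\le4$. But
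$$ka+(5-k)b=ka^2+(5-k)b^2=0$$
forces $a=b=0$.

The surface $X_1$ is a cyclic triple cover of $Y_1$ branched along $B_1$. It is thus a smooth complete intersection of type $(2,3)$ in the hyperplane $\{p_1=0\}\cong\mathbf P^4$, hence a K3 surface.

The group $G_1=S_5\times\mu_3$ acts faithfully, by permuting the $x_i$ and scaling $w$. The transposition $(12)$ and the map $w\mapsto\zeta w$ each fix a hyperplane section pointwise, so neither is symplectic by (1.0A). Hence $I=6$ and $(G_1)_N=A_5$.

**Example 1.5.** Give $s,t,x,y$ the weights $1,1,4,6$. As $f$ has 12 simple zeros, the Weierstrass equation $y^2=x^3+f(s,t)$ defines a smooth elliptic K3 surface $X_2\to\mathbf P^1$.

The binary icosahedral group fixes $f$, being perfect. Let it act on $(s,t)$ and trivially on $x,y$. Its element $-1$ acts as a weighted scalar, hence trivially on $X_2$. This gives a faithful action of $A_5$ preserving the fibration and the zero section.

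The group $\mu_6$ acts by $(x,y)\mapsto(\lambda^2x,\lambda^3y)$ and commutes with $A_5$. It fixes the zero section pointwise, so none of its nontrivial elements is symplectic. Hence $G_2=A_5\times\mu_6$ has $I=6$ and $(G_2)_N=A_5$.

The fixed curve of the central subgroup $\mu_3$ is connected on $X_1$. On $X_2$ it is the disjoint union of the zero section and the curve $x=0$, $y^2=f$. So the four exceptional pairs are mutually non-isomorphic.

**Example 1.6** (not needed later). Let $W$ be the quintic del Pezzo surface, with $\operatorname{Aut}(W)=S_5$. In suitable affine coordinates on a plane model, the bicanonical form
$$\beta=\frac{(du\wedge dv)^2}{uv(u-1)(v-1)(u-v)}$$
has divisor equal to minus the sum of the ten lines. The resolved double cover branched along these lines is Vinberg's K3 surface [Vi], and $\beta$ pulls back to $\omega_X^2$.

The lifts of the elements of $S_5$ form a group $G$ of order 240. The exchange $u\leftrightarrow v$ sends $\beta$ to $-\beta$, so $\alpha^2$ is the sign character and $I=4$. Then $G_N$ has order 60 and does not contain the covering involution, so $G_N\cong A_5$.

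## §2. The alternating group action on the K3 lattice

**(2.0).** This section proves Theorem C, whose part (1) is contained in (1.2).

The group $A$ has $15,10,6$ subgroups of orders $2,3,5$. By (1.1) their fixed sets are pairwise disjoint. By (1.0A) they contribute $120,60,24$ points, which form $4,3,2$ orbits.

Let $Z$ be the K3 surface resolving $X/A$, and $E$ the exceptional divisor. The components of $E$ span
$$R=\mathsf A_1^{\oplus4}\oplus\mathsf A_2^{\oplus3}\oplus\mathsf A_4^{\oplus2},$$
of rank 18 and determinant $2^4\cdot3^3\cdot5^2=10800$. Its orthogonal complement $P\subset H^2(Z,\mathbf Z)$ has signature $(3,1)$.

**Lemma 2.1.** *We have $q_P=-q_R$, and $M$ contains $P^\vee(60)$ with index 2. In particular $|\det M|=300$.*

*Proof.* Let $X^\circ\subset X$ be the set where $A$ acts freely, and put $Z^\circ=Z\setminus E$. Only finitely many points were removed from $X$, so $X^\circ$ is simply connected and $H_2(X^\circ)=L$. Thus $\pi:X^\circ\to Z^\circ$ is a universal cover with group $A$, and $H_1(Z^\circ)=0$.

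By duality $H_i(Z^\circ)=H^{4-i}(Z,E)$. Since $H^1(E)=0$, the sequence of the pair $(Z,E)$ reads
$$0\to H_2(Z^\circ)\to H^2(Z)\to H^2(E)=R^\vee\to0 .$$
Hence $H_2(Z^\circ)=P$. Surjectivity on the right says that $R$ is primitive in the unimodular lattice $H^2(Z)$, so $q_P=-q_R$.

Hopf's exact sequence [Br, Theorem II.5.2] is
$$\pi_2(Z^\circ)\to H_2(Z^\circ)\to H_2(A,\mathbf Z)\to0.$$
Here $\pi_2(Z^\circ)=H_2(X^\circ)$ by the Hurewicz theorem. So $\pi_*L$ has index 2 in $P$.

Let $e=\frac1{60}\sum_{a\in A}a$, the orthogonal projection onto $M\otimes\mathbf Q$. Since $L$ is unimodular and $M$ is primitive, $eL=M^\vee$. For $u,v\in L$ we have
$$\pi_*u\cdot\pi_*v=\sum_{a\in A}u\cdot av=60\,(eu\cdot ev).$$
Both $\pi_*L$ and $eL$ are nondegenerate, so $eu\mapsto\pi_*u$ is a well-defined isometry $M^\vee(60)\to\pi_*L$. Dualizing and rescaling gives $P^\vee(60)\subset M$ with index 2. Finally, $|\det M|=60^4/(2^2\cdot10800)=300$. ∎

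**Lemma 2.2.** *The signature and discriminant form of $M$ do not depend on $(X,A)$.*

*Proof.* The signature is $(3,1)$. By (2.1) and (1.0C), the lattices $P_p$ do not depend on $(X,A)$. It suffices to show that $P_p$ determines $M_p$. For odd $p$ we have $M_p=P_p^\vee(60)$.

The lattice $P_2$ has rank 4 and discriminant group $(\mathbf Z/2)^4$, so $P_2=2P_2^\vee$. We obtain $M_2$ from $P_2^\vee(60)$ by adjoining a vector $v/2$ with $v\in P_2^\vee\setminus2P_2^\vee$. Only the class of $v$ in $P_2^\vee/P_2=(\mathbf Z/2)^4$ matters.

Use the coordinates on this group given by the four copies of $\mathsf A_1$. If the class of $v$ has $k\ge1$ nonzero coordinates, then $v^2\equiv k/2\pmod{2\mathbf Z_2}$. Since $M$ is even, $60(v/2)^2=15v^2$ lies in $2\mathbf Z_2$. This forces $k=4$, which determines the class of $v$. ∎

*Proof of Theorem C (2).* First take $X=X_2$. The zero section and a fibre span a copy of $U$ in $M$, so $M=U\oplus T$. The lattice $T$ is positive definite, and $T\otimes\mathbf C$ is spanned by $\omega_X$ and $\overline\omega_X$.

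A generator $g$ of $\mu_3$ makes $T$ a free $\mathbf Z[\zeta]$-module of rank one. A basis $v,gv$ has Gram matrix $m\begin{pmatrix}2&-1\\-1&2\end{pmatrix}$ for some $m>0$. By (2.1), $3m^2=300$, so $m=10$.

For general $X$, (2.2) shows that $M$ has the signature and discriminant form of this $U\oplus T$. The discriminant group has two generators, so $M\cong U\oplus T$ by (1.0C). The Gram matrix of $T$ has invariant factors 10 and 30, and its inverse gives the stated discriminant form. ∎

## §3. The proof of Theorems A and B

Both theorems reduce to the next statement, whose proof is independent of §2.

**Theorem 3.1.** *Let $A$ be normal in a finite group $G\subset\operatorname{Aut}(X)$ with $3\mid I$. Then $(X,G)$ is isomorphic to an exceptional pair.*

Fix the central element $g$ of order 3 given by (1.3).

**Lemma 3.2.** *The fixed locus $X^g$ is a smooth curve, possibly disconnected, with Euler number $-6$.*

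*Proof.* By (1.0B) the eigenvalues of $g$ at a fixed point are $(\zeta^2,\zeta^2)$ or $(1,\zeta)$. So $X^g$ consists of $r$ isolated points and a smooth curve $C$, possibly empty. Adjunction gives $C^2=-\chi(C)$, and the holomorphic Lefschetz formula [AtS, Theorem 4.6] becomes
$$1+\zeta^2=\frac r{(1-\zeta^2)^2}+\frac{\chi(C)}2\cdot\frac{1+\zeta}{(1-\zeta)^2}.$$
This says $\chi(C)=2r-6$. By the topological Lefschetz formula $3r-6=\chi(X^g)\le24$, so $r\le10$. The isolated points are permuted by $A$, so $r=0$ by (1.1). ∎

The quotient $Y=X/\langle g\rangle$ is therefore smooth. Let $B\cong X^g$ be the branch curve.

**Lemma 3.3.** *(1) The pair $(Y,B)$ determines the cover $X\to Y$ up to isomorphism.*

*(2) The surface $Y$ is a Hirzebruch surface $\Sigma_d$, and $2B\sim-3K_Y$. Let $\sigma$ be a section with $\sigma^2=-d$. Then either $d\in\{0,2\}$ and $\sigma\not\subset B$, or $d=6$ and $\sigma\subset B$.*

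*Proof.* (1) The form $\omega_X^3$ descends to a rational tricanonical form $\eta$ on $Y$. Near $B$ the cover is $(z,v)\mapsto(u,v)=(z^3,v)$, and
$$(dz\wedge dv)^3=(du\wedge dv)^3/(27u^2).$$
So $\eta$ has divisor $-2B$, which determines it up to a constant.

Take a nonzero rational 2-form $\theta$ on $Y$. The function $\omega_X/\theta$ is not $g$-invariant, and its cube is $\eta/\theta^3$. Hence $X$ is the normalization of $Y$ in $\mathbf C(Y)\big(\sqrt[3]{\eta/\theta^3}\big)$.

(2) We have just seen that $-3K_Y\sim2B$, so all plurigenera of $Y$ vanish. Also $b_1(Y)=0$, so $Y$ is rational by Castelnuovo's criterion. From $24=3\chi(Y)-2\chi(B)$ we get $\chi(Y)=4$, so $Y=\Sigma_d$ for some $d$.

Let $F$ be a fibre. Then $B\sim3\sigma+\frac32(d+2)F$, so $d$ is even and $B\cdot\sigma=3-\frac32d$. If $\sigma\not\subset B$, this number is nonnegative and $d\le2$. If $\sigma\subset B$, it equals $\sigma^2=-d$ because $B$ is smooth, and $d=6$. ∎

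*Proof of Theorem 3.1.* The group $\overline G=G/\langle g\rangle$ acts faithfully on $Y$, preserves $B$, and contains $A$ as a normal subgroup. Let $(Y_i,B_i)$ and $\overline G_i$ be the corresponding objects for $(X_i,G_i)$.

It suffices to find an isomorphism $(Y,B)\cong(Y_i,B_i)$ carrying $\overline G$ into $\overline G_i$. By (3.3)(1) it lifts to an isomorphism $X\cong X_i$ carrying $G$ into $G_i$. The image contains $\mu_3$ and the unique subgroup $A_5$ of $G_i$, so it is $G_i^0$ or $G_i$.

**Case $d\in\{0,2\}$.** The system $|-\frac12K_Y|$ maps $Y$ onto a quadric $Q\subset\mathbf P^3$. This map is an isomorphism, except that for $d=2$ it contracts $\sigma$, which misses $B$. Since $B\sim-\frac32K_Y$, the curve $B$ is cut out on $Q$ by a cubic. So it is a canonical curve of genus 4, and $\mathbf P^3$ is equivariantly the space of lines in $V=H^0(B,K_B)^\vee$.

A nonzero $A$-invariant 1-form on $B\cong X^g$ would vanish on a nonempty $A$-stable set of at most 6 points, contrary to (1.1). So $V$ has no trivial summand, and $V=\{p_1=0\}\subset\mathbf C^5$ by (1.0D).

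The quadratic forms vanishing on $B$ form a one-dimensional representation of $A$. So do the cubic forms vanishing on $B$, modulo those vanishing on $Q$. Since $A$ is perfect and its representations are completely reducible, both equations of $B$ can be chosen $A$-invariant.

An $A$-invariant polynomial in $x_1,\dots,x_5$ of degree less than 10 is symmetric. The two equations are therefore $p_2=0$ and $p_3=0$. Thus $Q$ is smooth, $d=0$, and $(Y,B)=(Y_1,B_1)$.

Each $h\in\overline G$ acts on $A$ as conjugation by some $\tau\in S_5$. By Schur's lemma $\tau^{-1}h$ is a scalar on $V$, so $h=\tau$ on $Y$. Hence $\overline G\subset S_5=\overline G_1$.

**Case $d=6$.** Here $B=\sigma\sqcup D$ with $D\sim2\sigma+12F$. Contracting $\sigma$ gives $\mathbf P(1,1,6)$, with coordinates $s,t,y$. The curve $D$ has degree 12 and misses the vertex. After completing the square its equation is $y^2=f_0(s,t)$, and $f_0$ has 12 simple zeros because $D$ is smooth.

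The group $\operatorname{Aut}(Y,B)$ acts on the base $\mathbf P^1$ of the ruling and preserves these 12 points, so its image in $PGL_2(\mathbf C)$ is finite. On a general fibre, an element of the kernel fixes the point on $\sigma$ and permutes the two points on $D$. So the kernel has order at most 2.

It follows that $A$ acts faithfully on the base. By (1.0E) we may take $f_0=f$, and the image of $\operatorname{Aut}(Y,B)$ is exactly $A_5$. The quotient map of $X_2$ by $\mu_3$ forgets $x$, so $(Y,B)=(Y_2,B_2)$. Finally $|\operatorname{Aut}(Y,B)|\le120=|\overline G_2|$, so $\overline G\subset\operatorname{Aut}(Y,B)=\overline G_2$. ∎

*Proof of Theorem A.* The extension splits by (1.3), and $I\in\{1,2,3,4,6\}$ by (1.2). If $I=3$ or $6$, the pair is exceptional by (3.1). The assertions about the exceptional pairs were proved in (1.4) and (1.5). ∎

*Proof of Theorem B.* By (1.3) the extension splits, and $G_N$ is $A_5$ or $S_5$. In the first case $n=I$ and Theorem A applies.

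In the second case $G=S_5\times\mu_I$ by (1.3). Since $G/A=C_2\times\mu_I$ is cyclic, $I$ is odd, so $I=1$ or $3$ by (1.2). The value 3 is excluded by (3.1), because the exceptional pairs have $G_N=A_5$. Hence $G=G_N=S_5$. ∎

**Remark 3.4.** The two surfaces correspond to two faulty steps in the proof of [Z1, Theorem 3.1].

(1) The actions of $A_5$ on the two rulings of $\mathbf P^1\times\mathbf P^1$ are assumed there to agree after a change of coordinates. On $Y_1$ they differ by an outer automorphism of $A_5$. This loses $X_1$.

(2) An action of $A_5$ on the cone $\mathbf P(1,1,4)$ is lifted there to the fourfold cover $\mathbf P^2$. The group of lifts contains the binary icosahedral group but no copy of $A_5$. This loses $X_2$.
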